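\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\scrA}{\mathscr{A}}
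\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\BP}[1]{\mathrm{BP}^{#1}(\mathrm{BI})}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tp}{top}

\title[Uniformly rectifiable metric spaces: a short proof]{Uniformly rectifiable metric spaces:\\ a short proof by degree theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bate, Hyde and Schul showed that, for an Ahlfors regular metric space, having Big Pieces of Lipschitz Images is equivalent to the Bi-lateral Weak Geometric Lemma and to the existence of a Corona Decomposition. We give a short proof of their theorem. The main implication, from the Bi-lateral Weak Geometric Lemma to big pieces, comes from the Brouwer degree, the Hardy--Littlewood maximal inequality and an induction on a Carleson sum. It needs no Reifenberg parametrization, no differentiation theorem and no corona decomposition.
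\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A subset of $\R^m$ is \textit{$n$-rectifiable} when countably many Lipschitz images of $\R^n$ exhaust it up to a null set for the Hausdorff measure $\calH^n$. For sets of finite measure this amounts to having approximate tangent planes almost everywhere. Neither property carries any estimates. Motivated by singular integrals, and following work of Jones \cite{Jon90}, David and Semmes \cite{DS91,DS93} made both of them quantitative. They call an Ahlfors regular set \textit{uniformly rectifiable} (UR) if a fixed proportion of each ball is covered by one Lipschitz image with a fixed constant. They proved that this happens exactly when the set is close to an $n$-plane, in Hausdorff distance, at most locations and scales. The second condition is the \textit{Bi-lateral Weak Geometric Lemma} (BWGL).

These notions make sense in a metric space once planes are replaced by normed spaces and the Hausdorff distance by the Gromov--Hausdorff distance. The qualitative equivalence is then due to Kirchheim \cite{Kir94} in one direction and to Bate \cite{Bat22} in the other. On the quantitative side, G.~C.~David \cite{Dav16} proved uniform rectifiability for a class of metric manifolds, and there is a separate theory for $n=1$, for which see \cite{FV25} and its references. The David--Semmes theorem itself was extended to all Ahlfors regular metric spaces by Bate, Hyde and Schul \cite{BHS23}; see \cite{BHS26} for a recent application. Their proof is long, and the purpose of this paper is to give a short one.

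\subsection{Main results}

We prove the following two theorems of \cite{BHS23}. The terms are defined in the next three subsections.

\begin{thmx}\label{t:A}
An Ahlfors $n$-regular metric space is \emph{UR} if and only if it satisfies the \emph{BWGL}.
\end{thmx}

\begin{thmx}\label{t:B}
There is $\delta_0=\delta_0(n)>0$ such that the following are equivalent for every Ahlfors $n$-regular metric space $X$.
\begin{enumerate}
\item $X$ is \emph{UR}.
\item $X$ satisfies a Carleson condition for the $\gamma$-coefficients.
\item $X$ satisfies the \emph{BWGL}.
\item $X$ has a corona decomposition by Ahlfors regular Reifenberg flat spaces.
\item $X$ has a corona decomposition by normed spaces.
\item $X$ has $\BP{j}$ for some $j\geq1$.
\item $X$ has $\BP{j}$ for all $j\geq1$.
\item $X$ satisfies the \emph{BWGL}$(\delta_0)$.
\end{enumerate}
In \emph{(4)} it makes no difference whether or not the approximating spaces are required to be metrics on $\R^n$.
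\end{thmx}

Conditions (1)--(5) form \cite[Theorem B]{BHS23}, and (6)--(8) are the additions made to it in the introduction of that paper. All the implications are quantitative.

\subsection{Uniform rectifiability (UR)}

A metric space $(X,d)$ with more than one point is \textit{Ahlfors $n$-regular}, with constant $C_0$, if
\[ C_0^{-1}r^n\leq\calH^n(B_X(x,r))\leq C_0r^n \qquad (x\in X,\ 0<r<\diam X). \]
Balls are closed unless stated otherwise, and $B_n$ denotes a Euclidean ball in $\R^n$.

\begin{defn}
An Ahlfors $n$-regular space $X$ is UR if there are $\theta,L>0$ with the following property. Whenever $x\in X$ and $0<r<\diam X$, some $L$-Lipschitz map $g\colon F\to X$, with $F\subseteq B_n(0,r)$, satisfies
\[ \calH^n(B_X(x,r)\cap g(F))\geq\theta r^n. \]
If $g$ can be taken $L$-bi-Lipschitz, then $X$ has \textit{Big Pieces of Bi-Lipschitz Images}, written BPBI or $\BP{1}$. It has $\BP{j+1}$ if each such ball contains a set of measure at least $\theta r^n$ which is isometric to a subset of an Ahlfors $n$-regular space with $\BP{j}$, all constants being independent of the ball.
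\end{defn}

\subsection{The $\gamma$-coefficients and the BWGL}

We give $X\times(0,\infty)$ the measure $d\calH^n\,ds/s$. A subset $\scrA$ is a \textit{Carleson set}, of norm at most $C$, if its intersection with every $B_X(x,r)\times(0,r)$ has outer measure at most $Cr^n$. When $\scrA\subseteq X\times(0,\diam X)$ it is enough, up to a change of $C$, to test $r<\diam X$.

For a norm $\|\cdot\|$ on $\R^n$ and any map $\vp\colon B_X(x,r)\to B_{\|\cdot\|}(0,r)$, put
\[ \xi(\vp)=\frac1r\sup_{y,z}\big|d(y,z)-\|\vp(y)-\vp(z)\|\big|+\frac1r\sup_{\|v\|\leq r}\inf_y\|v-\vp(y)\|, \]
where $y,z$ range over $B_X(x,r)$. Given also $f\colon X\to(\R^n,\|\cdot\|_0)$ and $K\geq1$, put
\[ \Omega^K_f(\vp)=\frac1r\inf_T\sup_y\|f(y)-T(\vp(y))\|_0, \]
where $T$ ranges over the $K$-Lipschitz affine maps $(\R^n,\|\cdot\|)\to(\R^n,\|\cdot\|_0)$. Taking infima over both $\|\cdot\|$ and $\vp$, define
\[ \xi_X(x,r)=\inf\xi(\vp),\qquad \gamma^K_{X,f}(x,r)=\inf\big[\xi(\vp)+\Omega^K_f(\vp)\big]. \]

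\begin{defn}
The space $X$ satisfies the BWGL$(\ve)$ if the pairs $(x,r)$ with $r<\diam X$ and $\xi_X(x,r)>\ve$ form a Carleson set. It satisfies the BWGL if this holds for every $\ve>0$. It satisfies a \textit{Carleson condition for the $\gamma$-coefficients} if there is $K$ such that, for every $\ve>0$, every norm $\|\cdot\|_0$ and every $1$-Lipschitz $f\colon X\to(\R^n,\|\cdot\|_0)$, the pairs with $r<\diam X$ and $\gamma^K_{X,f}(x,r)>\ve$ form a Carleson set whose norm is bounded independently of $f$ and $\|\cdot\|_0$.
\end{defn}

\subsection{Corona decompositions}

Let $\calD$ be a system of Christ--David cubes on $X$; the notation for cubes is recalled in Section \ref{s:cubes}. A \textit{stopping-time region} is a family $S\subseteq\calD$ with a largest cube $Q(S)$, such that $S$ contains the parent and the siblings of each of its other cubes.

\begin{defn}
Let $\scrY$ be a family of Ahlfors $n$-regular spaces with a common constant. We say $X$ has a \textit{corona decomposition by $\scrY$}, or CD$(\scrY)$, with constants $\Lambda_1,\Lambda_2\geq1$, if for every $\sigma>0$ one can partition $\calD$ into a family $\calB$ and stopping-time regions $S\in\calF$ so that the following hold.
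\begin{enumerate}[label=(\alph*)]
\item $\calB$ and $\{Q(S):S\in\calF\}$ are Carleson families.
\item For each $S\in\calF$ there is a map $\vp_S$ from $3B_{Q(S)}$ into a ball of radius $3\ell(Q(S))$ in some $Y_S\in\scrY$ such that
\[ \Lambda_1^{-1}d(x,y)\leq d_{Y_S}(\vp_S(x),\vp_S(y))\leq\Lambda_2\,d(x,y) \]
whenever $R\in S$, $x,y\in3B_R$ and $d(x,y)\geq\sigma\ell(R)$.
\end{enumerate}
\end{defn}

A space $Y$ is \textit{$(\ve,n)$-Reifenberg flat} (RF) if $\xi_Y(y,r)\leq\ve$ for all $y\in Y$ and $r>0$. Condition (4) of Theorem \ref{t:B} means that there are $C,\Lambda_1,\Lambda_2$ such that, for every $\ve>0$, $X$ has a corona decomposition with constants $\Lambda_1,\Lambda_2$ by $(\ve,n)$-Reifenberg flat spaces of regularity constant $C$. Condition (5) means that $X$ has a corona decomposition, with some constants, by $n$-dimensional normed spaces.

\subsection{Relation to earlier work}

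The difficult implication is that the BWGL implies UR. In \cite{BHS23} it begins with a Reifenberg theorem for varying norms, which extends work of Cheeger and Colding \cite{CC97} and gives an Ahlfors regular metric on $\R^n$ for each stopping-time region. These metrics are UR by the main theorem of \cite{Dav16}. The converse implication is then used to give them corona decompositions. The two layers of corona decompositions are merged, and the result is converted into big pieces. Section \ref{s:main} replaces this whole chain, and uses only textbook facts and the existence of the cubes.

Several of its ideas have precedents. A possibly non-injective surface is built scale by scale from Gromov--Hausdorff approximations in \cite{Bat22}. As explained in \cite{BHS23}, that construction cannot be continued through the bad scales which the BWGL allows; here we let the surface stop at them. Extracting bi-Lipschitz pieces from a non-degenerate Lipschitz map goes back to David \cite{Dav88} and Jones \cite{Jon88}. Topological non-degeneracy is exploited in related ways in \cite{Sem96,DS00,BMW23} and in \cite{Dav16}, which is the closest to our use of the degree. Our random selection is a probabilistic form of the coding argument in \cite{Jon88}. Our induction is a variant of the extrapolation of Carleson measures of Lewis and Murray \cite{LM95}, which was applied to big pieces in \cite{BHHLN22}, and we glue pieces together in the spirit of \cite[Section 16]{DS91}.

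For the converse implication we quote the same three results as \cite{BHS23}, due to Schul \cite{Sch09}, Azzam and Schul \cite{AS14} and Dorronsoro \cite{Dor85}. Section \ref{s:converse} condenses the arguments for stability under big pieces from \cite[Part IV]{DS93}, \cite{Rig19} and \cite{BHS23}. The Reifenberg theorem \cite[Theorem C]{BHS23}, and the particular values of $\Lambda_1,\Lambda_2$ obtained along the way in that paper, are not part of Theorems \ref{t:A} and \ref{t:B} and are not reproved here.

\subsection{Structure of the paper and outline of the proof}

Section \ref{s:prelim} contains preliminaries. In Section \ref{s:main} we prove that (8) implies BPBI. We place $X$ in $\ell^\infty$, fix a cube $Q$, and stop at a family of subcubes above which $X$ is flat. There are three steps.

First, each flat cube carries a Lipschitz map which almost retracts a ball of $\ell^\infty$ onto $X$. Composing such maps gives a continuous map $h$ of an $n$-ball which follows $X$ down to the stopping cubes. If $f$ is a Lipschitz chart for $Q$, then $f\circ h$ is close to the identity. Nothing else about $h$ is needed.

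Second, for most $y\in\R^n$ the maximal function of the push-forward of $\calH^n$ by $f$ is bounded at $y$. For such $y$, connected parts of the surface lying over $B_n(y,r)$ have diameter at most $Cr$. Following components of non-zero degree, we find a point over $y$ which is within $C|y-y'|$ of the fibre over any other $y'$. Most fibres have boundedly many points, so each point found in this way takes part in folds of $f$ at boundedly many scales. A random choice removes the folds.

Third, the second step can avoid any prescribed small proportion of the stopping cubes. This lets us continue only in cubes where the Carleson sum has dropped by a fixed amount, so the process ends after boundedly many rounds.

In Section \ref{s:converse} we show that BPBI implies (2) and (5). Section \ref{s:last} deduces BPBI from (4) and from (6). This is quick because Section \ref{s:main} only requires flatness up to a fixed bi-Lipschitz distortion.

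\section{Preliminaries}\label{s:prelim}

\subsection{Notation and standard facts}

From now on $X$ is Ahlfors $n$-regular with constant $C_0$, and $\mu$ is the outer measure $\calH^n$ on $X$. We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, $C$ depends only on $n$, $C_0$ and the constants in the hypotheses at hand. A set $E$ is \textit{$t$-dense in $B$} if each point of $B$ is within distance $t$ of some point of $E$; we do not require $E\subseteq B$.

The space $X$ need not be complete. It is doubling, hence separable, so we regard it as a subset of the Banach space $Z=\ell^\infty(\mathbb N)$, whose distance we also denote by $d$. By McShane's theorem, applied to each coordinate, an $L$-Lipschitz map on a subset of a metric space extends to the whole space with constant $L$ if the target is $Z$, and with constant $\sqrt nL$ if the target is $\R^n$. By John's theorem, any norm on $\R^n$ satisfies
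\begin{equation}\label{e:john}
|v|\leq\|v\|\leq\sqrt n\,|v|
\end{equation}
after a linear change of coordinates.

Let $W\subseteq\R^n$ be bounded and open, $g\colon\overline W\to\R^n$ continuous, and $y\notin g(\partial W)$. We use the following properties of the Brouwer degree $\deg(g,W,y)$; see \cite[Chapter 1]{Dei85}. It equals $1$ if $g$ is the identity and $y\in W$. It is invariant under homotopies which omit $y$ on $\partial W$. It is locally constant in $y$, and it vanishes if $y\notin g(W)$. It is the sum of the degrees on any finitely many disjoint open subsets of $W$ which cover $g^{-1}(y)$.

\subsection{Christ--David cubes and Carleson conditions}\label{s:cubes}

Let $\varrho=1/1000$, $c_0=1/500$ and $\ell_k=5\varrho^k$. By \cite{Dav88,Chr90,HK12} there are partitions $\calD_k$ of $X$ into Borel sets, one for each integer $k$ with $\varrho\ell_k<\diam X$, such that $\calD_{k+1}$ refines $\calD_k$ and every $Q\in\calD_k$ has a \textit{centre} $x_Q$ with
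\[ B_X(x_Q,c_0\ell(Q))\subseteq Q\subseteq B_Q:=B_X(x_Q,\ell(Q)),\qquad \ell(Q):=\ell_k. \]
Fix any such system $\calD=\bigcup_k\calD_k$. A cube remembers its generation $k$, and $R\subseteq Q$ means that $R$ is $Q$ or a descendant of $Q$. We write $\lambda B_Q=B_X(x_Q,\lambda\ell(Q))$. By regularity $\mu(Q)\sim\ell(Q)^n$, and the number of cubes of $\calD_k$ meeting a ball of radius $\lambda\ell_k$ is bounded in terms of $\lambda$, $n$ and $C_0$.

A family $\calB\subseteq\calD$ is \textit{Carleson}, of norm at most $C$, if
\[ \sum_{R\in\calB,\ R\subseteq Q}\mu(R)\leq C\mu(Q)\qquad\text{for all }Q\in\calD. \]
In that case the children and the siblings of its members also form Carleson families, and $\bigcup_{R\in\calB}R\times(\varrho\ell(R),\ell(R)]$ is a Carleson set. A family is Carleson if it meets boundedly many generations, or if it has boundedly many members in each generation.

\subsection{Gromov--Hausdorff approximations and flat cubes}

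We will use flatness in the following form.

\begin{defn}
A cube $R$ is \textit{$(\Lambda,\ve)$-flat} if there are a $1$-Lipschitz map $\beta_R\colon Z\to\R^n$ with $\beta_R(x_R)=0$ and a $\Lambda$-Lipschitz map $\alpha_R\colon\R^n\to Z$ such that
\begin{enumerate}[label=(F\arabic*)]
\item $d(\alpha_R\beta_R(x),x)\leq\ve\ell(R)$ for $x\in6B_R$;
\item $\dist(\alpha_R(u),X)\leq\ve\ell(R)$ and $|\beta_R\alpha_R(u)-u|\leq\ve\ell(R)$ for $|u|\leq6\ell(R)$.
\end{enumerate}
\end{defn}

The next lemma obtains such maps by restricting a Gromov--Hausdorff approximation to a net and extending. Theorem \ref{t:A} only needs the case $Y=E=X$, $\psi=\mathrm{id}$, in which \eqref{e:dense} is trivial.

\begin{lem}\label{l:chart}
Let $L\geq1$, $\Lambda=4nL^2$ and $A=100nL$. For each $\ve>0$ there is $\delta=\delta(n,L,\ve)\in(0,1)$ with the following property. Let $R$ be a cube, $\ell=\ell(R)$, and let $\psi$ be an $L$-bi-Lipschitz map from a set $E\subseteq X$ into a metric space $Y$. Suppose that $e\in E\cap R$, that
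\begin{equation}\label{e:dense}
E\text{ is $\delta\ell$-dense in }B_X(e,A\ell),\qquad \psi(E)\text{ is $\delta\ell$-dense in }B_Y(\psi(e),A\ell),
\end{equation}
and that $\xi_Y(y,s)\leq\delta$ for some $(y,s)\in B_Y(\psi(e),\ell)\times[A\ell,2A\ell]$. Then $R$ is $(\Lambda,\ve)$-flat.
\end{lem}

\begin{proof}
Put $t=4A\delta\ell$, and take $\delta$ so small that $t\leq\ell$. There are a norm satisfying \eqref{e:john} and a map $\vp\colon B_Y(y,s)\to B_{\|\cdot\|}(0,s)$ which changes distances by at most $t$ and has $t$-dense image. The whole target ball lies within $s+2t$ of $\vp(y)$, so $\|\vp(y)\|\leq2t$.

Let $N\ni e$ be a maximal subset of $\psi^{-1}(B_Y(y,s))$ with $2t$-separated image. Then $\chi=\vp\circ\psi\colon N\to(\R^n,\|\cdot\|)$ is $2L$-bi-Lipschitz. By \eqref{e:dense}, $\psi(N)$ is $3t$-dense in $B_Y(\psi(e),A\ell/2)$, and hence $N$ is $4Lt$-dense in $B_X(e,7\ell)\supseteq6B_R$. If $\|v-\chi(e)\|\leq A\ell/4$, then $\|v\|\leq s$, so $v$ is within $t$ of some $\vp(w)$, and necessarily $w\in B_Y(\psi(e),A\ell/2)$. Thus $\chi(N)$ is $5t$-dense in $B_{\|\cdot\|}(\chi(e),A\ell/4)$.

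For the Euclidean norm, $\chi/(2\sqrt nL)$ is $n^{-1/2}$-Lipschitz and its inverse is $\Lambda$-Lipschitz. Extend them to a $1$-Lipschitz $\beta\colon Z\to\R^n$ and a $\Lambda$-Lipschitz $\alpha\colon\R^n\to Z$. As $14nL\leq A/4$, the set $\beta(N)$ is $5t$-dense in $B_n(\beta(e),7\ell)\supseteq B_n(\beta(x_R),6\ell)$. Translate $\R^n$ so that $\beta(x_R)=0$. The three quantities in (F1) and (F2) are $(\Lambda+1)$-Lipschitz functions which vanish on $N$ or on $\beta(N)$. On the required balls they are therefore at most $5L(\Lambda+1)t$, and this is at most $\ve\ell$ for small $\delta$.
\end{proof}

\subsection{Lipschitz maps on $\R^n$}

The following published results are not used in Section \ref{s:main}.

\begin{thm}[Schul \cite{Sch09}]\label{t:schul}
Let $g\colon[0,1]^n\to Z$ be $1$-Lipschitz and $0<\lambda<1$. There are sets $F_1,\dots,F_M\subseteq[0,1]^n$, with $M=M(n,\lambda)$, such that $d(g(p),g(q))\geq\lambda|p-q|$ on each $F_i$, and such that $g([0,1]^n\setminus\bigcup_iF_i)$ has $n$-dimensional Hausdorff content at most $C(n)\lambda$.
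\end{thm}

As noted in \cite{Sch09}, it follows that UR implies BPBI. Indeed, extend the map in the definition of UR to a cube, with values in $Z$, and rescale. On subsets of $X$ the measure $\mu$ is bounded by a multiple of the content. So for small $\lambda$ the sets $g(F_i)$ cover half of the big piece, and one of them covers a proportion $1/(2M)$ of it.

\begin{thm}[Azzam--Schul \cite{AS14}, Dorronsoro \cite{Dor85}]\label{t:diff}
Let $g\colon\R^n\to Z$ and $u\colon\R^n\to\R^n$ be $L$-Lipschitz, and let $\delta>0$. There is a Carleson set $\scrA\subseteq\R^n\times(0,\infty)$, of norm at most $C(n,L,\delta)$, such that for each $(y,s)\notin\scrA$ there are a seminorm $\|\cdot\|$ and an affine map $T$ with
\[ \big|d(g(p),g(q))-\|p-q\|\big|\leq\delta s\quad\text{and}\quad|u(p)-T(p)|\leq\delta s\qquad\text{for }p,q\in B_n(y,s). \]
\end{thm}

The first estimate is stated in \cite{AS14} for triples of dyadic cubes. This gives the form above, since $B_n(y,s)$ lies in the triple of the dyadic cube containing $y$ with side in $[s,2s)$. The second estimate is the usual weak form of Dorronsoro's theorem for Lipschitz maps.

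\section{BWGL implies UR}\label{s:main}

\subsection{Main result}

\begin{thm}\label{t:main}
For each $\Lambda\geq1$ there is $\ve=\ve(n,\Lambda)>0$ such that, if the cubes which are not $(\Lambda,\ve)$-flat form a Carleson family, then $X$ has \emph{BPBI}. The constants depend only on $n$, $\Lambda$, $C_0$ and the Carleson norm.
\end{thm}

\begin{cor}\label{c:main}
There is $\delta_0=\delta_0(n)>0$ such that the \emph{BWGL}$(\delta_0)$ implies \emph{BPBI}.
\end{cor}

\begin{proof}
Let $\Lambda,A$ be as in Lemma \ref{l:chart} with $L=1$, let $\ve=\ve(n,\Lambda)$, and let $\delta_0=\delta(n,1,\ve)$. If $R$ is not $(\Lambda,\ve)$-flat, then $\xi_X>\delta_0$ on $R\times[A\ell(R),2A\ell(R)]$. These boxes are disjoint and have measure $\mu(R)\log2$. So the non-flat cubes with $2A\ell(R)<\diam X$ form a Carleson family. The others lie in boundedly many generations.
\end{proof}

For the rest of this section $\Lambda$ is fixed, and \textit{flat} means $(\Lambda,\ve)$-flat. The value of $\ve$ is chosen in Section \ref{s:surface}. A finite partition $\calP$ of a cube $Q$ into subcubes is \textit{admissible} if every cube of
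\[ \calT=\{R'\subseteq Q: R'\text{ is a proper ancestor of some }R\in\calP\} \]
is flat. The members of $\calP$ need not be flat. We will deduce Theorem \ref{t:main} from the following proposition.

\begin{prop}\label{p:step}
There are $\eta>0$ and $L_*\geq1$, depending only on $n,\Lambda,C_0$, with the following property. Let $\calP$ be an admissible partition of $Q$, and let $\calP_0\subseteq\calP$ satisfy $\sum_{R\in\calP_0}\mu(R)\leq\eta\mu(Q)$. Then there are a family $\calJ\subseteq\calP\setminus\calP_0$ with $\sum_{R\in\calJ}\mu(R)\gtrsim\mu(Q)$ and points $p_R\in\R^n$ such that, for distinct $R,R'\in\calJ$,
\begin{equation}\label{e:step}
8(\ell(R)+\ell(R'))\leq|p_R-p_{R'}|\leq d(x_R,x_{R'})\leq L_*|p_R-p_{R'}|.
\end{equation}
\end{prop}

\subsection{A continuous surface}\label{s:surface}

All constants in this subsection, and all smallness conditions on $\ve$, depend only on $n$ and $\Lambda$. The first lemma pushes points towards $X$ at a single scale.

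\begin{lem}\label{l:push}
There are $C_1\geq1$ and $0<\tau<1$ such that the following holds for small $\ve$. For any finite family $\calG\subseteq\calD_k$ of flat cubes there is a continuous map $\Phi\colon Z\to Z$, equal to the identity if $\calG=\emptyset$, such that
\begin{enumerate}[label=\emph{(\alph*)}]
\item $d(\Phi(z),z)\leq C_1\ell_k$ for all $z\in Z$;
\item $\dist(\Phi(z),X)<\tau\ell_{k+1}$ whenever $\dist(z,R)<\tau\ell_k$ for some $R\in\calG$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\ell=\ell_k$, $\pi_R=\alpha_R\circ\beta_R$ and $\Delta(z)=\dist(z,X)+\ve\ell$. If $R\in\calG$ and $d(z,x_R)\leq3\ell$, then $\dist(z,X)=\dist(z,6B_R)$. Since $\pi_R$ is $\Lambda$-Lipschitz, (F1) and (F2) give, for such $z$,
\begin{equation}\label{e:pi}
d(\pi_R(z),z)\leq(\Lambda+1)\Delta(z)\leq4(\Lambda+1)\ell,\qquad\Delta(\pi_R(z))\leq2\ve\ell.
\end{equation}

Assume $\ve\leq c_0/4$. By (F1), $\beta_R$ sends the centres of generation $k$ in $6B_R$ to $c_0\ell/(2\Lambda)$-separated points of $B_n(0,6\ell)$, so there are at most $M=M(n,\Lambda)$ such centres. A greedy colouring now splits $\calG$ into families $\calG_1,\dots,\calG_M$, in each of which the balls $B_Z(x_R,3\ell)$ are disjoint. Let $\omega_R\colon Z\to[0,1]$ be continuous, equal to $1$ on $B_Z(x_R,2\ell)$ and to $0$ outside $B_Z(x_R,3\ell)$. Define
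\[ P_i(z)=z+\sum_{R\in\calG_i}\omega_R(z)\,(\pi_R(z)-z),\qquad\Phi=P_M\circ\dots\circ P_1. \]
By \eqref{e:pi}, (a) holds with $C_1=4M(\Lambda+1)$. Also $d(P_i(z),z)\leq(\Lambda+1)\Delta(z)$ for all $z$, and hence $\Delta(P_i(z))\leq(\Lambda+2)\Delta(z)$.

Put $\tau=\frac12(\Lambda+2)^{-M}$ and assume $\ve\leq\varrho\tau^2$. Let $z$ and $R$ be as in (b), so that $\Delta(z)\leq2\tau\ell$. Set $z_0=z$ and $z_i=P_i(z_{i-1})$. Summing the displacements gives
\[ d(z_i,z)\leq\big((\Lambda+2)^i-1\big)\Delta(z)\leq\ell-2\tau\ell, \]
so every $z_i$ lies in $B_Z(x_R,2\ell)$. For the index $i$ with $R\in\calG_i$ we therefore have $z_i=\pi_R(z_{i-1})$ and $\Delta(z_i)\leq2\ve\ell$. It follows that
\[ \dist(z_M,X)<\Delta(z_M)\leq2(\Lambda+2)^M\ve\ell\leq\varrho\tau\ell.\qedhere \]
\end{proof}

\begin{lem}\label{l:surface}
There is $C_2\geq1$ such that the following holds for small $\ve$. Let $\calP\neq\{Q\}$ be an admissible partition of $Q$, and let $r_0=c_0\ell(Q)/(2\Lambda)$. There is a continuous map
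\[ h\colon B_n(0,r_0)\to\bigcup_{R\in\calP}B_Z(x_R,C_2\ell(R)) \]
such that $|\beta_Q(h(u))-u|\leq r_0/4$ for all $u$.
\end{lem}

\begin{proof}
Let $k_0$ be the least integer with $2C_1\ell_{k_0}\leq r_0/8$. The ratio $\ell_{k_0}/\ell(Q)$ depends only on $n$ and $\Lambda$, so we may assume $\ve\ell(Q)<\tau\ell_{k_0}$. Note that $\tau\ell_{k_0}\leq r_0/8$. Let $\Phi_k$ be given by Lemma \ref{l:push} for $\calG=\calT\cap\calD_k$. On $B_n(0,r_0)$ define
\[ h_{k_0}=\alpha_Q,\qquad h_{k+1}=\Phi_k\circ h_k\quad(k\geq k_0). \]
As $\calT$ is finite, the sequence is eventually equal to a continuous map $h$. By (a), $d(h_k,h_{k'})\leq2C_1\ell_k\leq r_0/8$ for $k'\geq k\geq k_0$. Together with (F2) this gives $|\beta_Q(h(u))-u|\leq r_0/4$.

Fix $u$. By (F1), $d(\alpha_Q(u),x_Q)\leq\Lambda r_0+r_0/8$. So any point of $X$ within $\tau\ell_k$ of $h_k(u)$ is within $2\Lambda r_0=c_0\ell(Q)$ of $x_Q$, and thus lies in $Q$. For $k=k_0$ there is such a point $x$, by (F2). If the cube of $\calD_k$ containing $x$ belongs to $\calT$, then (b) provides such a point for $k+1$, and we continue. Eventually we reach $k$ and $x\in Q$ such that $d(h_k(u),x)<\tau\ell_k$ and the cube of $\calD_k$ containing $x$ is not in $\calT$. The cube $R\in\calP$ containing $x$ then has $\ell(R)\geq\ell_k$, so $d(h(u),x_R)\leq(2C_1+2)\ell(R)$.
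\end{proof}

We now fix $\ve=\ve(n,\Lambda)$ so that Lemma \ref{l:surface} holds.

\subsection{Degree and the proof of Proposition \ref{p:step}}

Rescale so that $r_0=1$. Then $\mu(Q)\sim1$, and both $\ell(Q)$ and $\diam X$ exceed $1$. For $R\in\calP$ put
\[ r_R=C_2\ell(R),\qquad H_R=B_Z(x_R,r_R), \]
so that $r_R^n\sim\mu(R)$. If some $r_R$ exceeds $1/2$, then $\mu(R)\gtrsim\mu(Q)$. For small $\eta$ this cube is not in $\calP_0$, and we may take $\calJ=\{R\}$. So assume that $r_R\leq1/2$ for all $R\in\calP$. In particular $\calP\neq\{Q\}$. Let $h$ be given by Lemma \ref{l:surface}, and let $f=\beta_Q$.

The role of the fibre of $f$ over $y\in\R^n$ is played by
\[ \Sigma(y)=\{R\in\calP:|f(x_R)-y|\leq2r_R\}. \]
For $N\geq1$, let $F$ be the set of $y$ with $|y|<1/4$ such that
\begin{enumerate}[label=(\roman*)]
\item $\mu\big(2B_Q\cap f^{-1}(B_n(y,r))\big)\leq Nr^n$ for all $r>0$;
\item $\Sigma(y)$ has at most $N$ members;
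\item $\Sigma(y)\cap\calP_0=\emptyset$.
\end{enumerate}
Condition (i) fails on a set of Lebesgue measure $O(1/N)$, by the weak type maximal inequality for the push-forward of $\mu|_{2B_Q}$. So does (ii), because $\int\#\Sigma(y)\,dy\sim\sum_{R\in\calP}r_R^n\sim1$. Condition (iii) fails on a set of measure $O(\eta)$. We fix $N$ and $\eta$, depending only on $n,\Lambda,C_0$, so that $F$ fills at least half of $B_n(0,1/4)$.

\begin{lem}\label{l:lift}
There is $C_3=C_3(n,\Lambda,C_0)\geq1$ such that for each $y\in F$ there is $R(y)\in\Sigma(y)$ with the following property. For every $y'\in F$, some $R'\in\Sigma(y')$ satisfies
\[ d(x_{R(y)},x_{R'})\leq C_3\big(|y-y'|+r_{R(y)}\big). \]
\end{lem}

\begin{proof}
Let $g=f\circ h$ and let $W_0$ be the open unit ball. For $k\geq1$ let $V_k$ be the open ball with centre $y$ and radius $2^{-k}$. Since $|g(u)-u|\leq1/4$, the straight homotopy from $g$ to the identity keeps $\partial W_0$ outside $V_1$. Hence $\deg(g,W_0,y)=1$, and $g^{-1}(V_k)$ is an open subset of $W_0$. Each of its components $W$ satisfies $g(\partial W)\cap V_k=\emptyset$, and finitely many of them cover the compact set $g^{-1}(y)$. By additivity we can choose, one after another, components $W_k$ of $g^{-1}(V_k)$ with
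\[ W_1\supseteq W_2\supseteq\cdots\qquad\text{and}\qquad\deg(g,W_k,y)\neq0. \]
As $\deg(g,W_k,\cdot)$ is constant on $V_k$, we have $g(W_k)=V_k$.

Let $\Gamma_k$ be the set of centres $x_R$, $R\in\calP$, for which $H_R$ meets $h(W_k)$. These sets are non-empty and decrease with $k$. Let $m+1$ be the first $k$ for which some $x_R\in\Gamma_k$ has $r_R>2^{-k}$, and let $R(y)$ be such a cube. This index exists because $\calP$ is finite, and $m\geq1$ because all $r_R\leq1/2$. We have $|f(x_{R(y)})-y|\leq r_{R(y)}+2^{-m-1}$, so $R(y)\in\Sigma(y)$.

We claim that
\begin{equation}\label{e:diam}
\diam\Gamma_k\lesssim2^{-k}\qquad(1\leq k\leq m).
\end{equation}
Put $r=2^{-k}$. The connected set $h(W_k)$ is covered by the finitely many closed balls $H_R$ which meet it, and their radii are at most $r$. So any two points of $\Gamma_k$ are joined by a chain in $\Gamma_k$ with steps at most $2r$. If $\diam\Gamma_k\geq6jr$ for an integer $j$, such a chain contains $j$ points at mutual distances greater than $2r$. The balls of radius $r$ in $X$ about these points are disjoint, and they lie in $2B_Q\cap f^{-1}(B_n(y,3r))$. By (i) and lower regularity, $j\leq3^nC_0N$. This proves \eqref{e:diam}.

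Now let $y'\in F\subseteq V_1$, and take the largest $k\leq m$ with $y'\in V_k$. Then $2^{-k}\leq2(|y-y'|+r_{R(y)})$. Choose $u\in W_k$ with $g(u)=y'$, and $R'\in\calP$ with $h(u)\in H_{R'}$. Then $R'\in\Sigma(y')$, and both $x_{R'}$ and $x_{R(y)}$ belong to $\Gamma_k$. The lemma follows from \eqref{e:diam}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
Put $p_R=f(x_R)$. By Vitali's covering lemma, we can select disjoint balls among the $B_n(y,10r_{R(y)})$, $y\in F$, whose fivefold enlargements cover $F$. Each selected ball contains its own point $p_{R(y)}$, so the corresponding cubes are distinct. Let $\calJ_0$ be the family of these cubes, and let $y_R$ be the centre of the ball corresponding to $R$. Then $\calJ_0\cap\calP_0=\emptyset$ by (iii), and $\sum_{R\in\calJ_0}\mu(R)\gtrsim1$. Since $|p_R-y_R|\leq2r_R$, distinct $R,R'\in\calJ_0$ satisfy
\begin{equation}\label{e:sep}
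8(r_R+r_{R'})\leq\tfrac45|y_R-y_{R'}|\leq|p_R-p_{R'}|\leq d(x_R,x_{R'}).
\end{equation}

Call $\{R,R'\}\subseteq\calJ_0$ a \textit{fold} if $d(x_R,x_{R'})>4C_3|y_R-y_{R'}|$. Its \textit{level} is the integer $k$ with $2\ell_k<d(x_R,x_{R'})\leq2\ell_{k-1}$. Given a fold, Lemma \ref{l:lift} with $y=y_{R'}$ and $y'=y_R$ provides $R''\in\Sigma(y_R)$ such that
\[ d(x_{R'},x_{R''})\leq2C_3|y_R-y_{R'}|\leq\tfrac12d(x_R,x_{R'}). \]
So $d(x_R,x_{R'})$ is within a factor $2$ of one of the numbers $d(x_R,x_{R''})$, $R''\in\Sigma(y_R)$. By (ii), the folds containing a given $R$ have at most $2N$ different levels.

Mark each cube of $\calD$ independently with probability $1/2$. Keep $R\in\calJ_0$ if, for every level $k$ of a fold containing $R$, the cube of $\calD_k$ containing $x_R$ is marked and no other cube of $\calD_k$ meeting $B_X(x_R,2\ell_{k-1})$ is marked. This prescribes the marks of boundedly many distinct cubes, so $R$ is kept with probability $\gtrsim1$. Hence, for some outcome, the family $\calJ$ of kept cubes satisfies $\sum_{R\in\calJ}\mu(R)\gtrsim1$.

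Suppose that $R,R'\in\calJ$ formed a fold of level $k$. Their centres would lie in different cubes of $\calD_k$, both marked and both meeting $B_X(x_R,2\ell_{k-1})$, which is impossible as $R$ was kept. So $\calJ$ contains no fold, and \eqref{e:sep} gives \eqref{e:step} with $L_*=5C_3$.
\end{proof}

\subsection{Induction on the Carleson sum}

Assume now the hypothesis of Theorem \ref{t:main}. It says that
\[ a(Q)=\frac1{\mu(Q)}\sum_{R\subseteq Q,\ R\text{ not flat}}\mu(R) \]
is bounded. Fix a generation $m$. A \textit{$(\theta,L)$-piece} of a cube $Q$ of generation at most $m$ is a family of subcubes of $Q$ in $\calD_m$, of total measure at least $\theta\mu(Q)$, whose set of centres has an $L$-bi-Lipschitz embedding in $\R^n$.

\begin{lem}\label{l:induct}
For each integer $j\geq-1$ there are $0<\theta_j\leq1\leq L_j$, depending only on $j,n,\Lambda,C_0$, such that every cube $Q$ of generation at most $m$ with $a(Q)\leq j\eta$ has a $(\theta_j,L_j)$-piece.
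\end{lem}

\begin{proof}
For $j=-1$ there is nothing to prove. Assume the statement for $j$. We will have $\theta_{j+1}\leq\theta_j$ and $L_{j+1}\geq L_j$, so it suffices to treat $Q$ with $j\eta<a(Q)\leq(j+1)\eta$. Let $\calP$ consist of the maximal cubes $R\subseteq Q$ such that
\begin{enumerate}[label=(\alph*)]
\item $R\in\calD_m$, or
\item some child $R'$ of $R$ has $a(R')\leq j\eta$, or
\item $R$ is not flat.
\end{enumerate}
This is an admissible partition. Let $\calP_0$ consist of its members which satisfy neither (a) nor (b).

Every $R\in\calP$ has $a(R)>j\eta$, because either $R=Q$ or the parent of $R$ fails (b). If $R\in\calP_0$, then $R$ is not flat and all its children $R'$ have $a(R')>j\eta$, so $a(R)>1+j\eta$. Therefore
\[ (j+1)\eta\,\mu(Q)\geq a(Q)\mu(Q)\geq\sum_{R\in\calP}a(R)\mu(R)\geq j\eta\,\mu(Q)+\sum_{R\in\calP_0}\mu(R). \]
So Proposition \ref{p:step} applies, and gives $\calJ$ and points $p_R$.

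Each $R\in\calJ$ has a $(c\theta_j,L_j)$-piece, where $c\sim1$. In case (a) take $\{R\}$, and otherwise take a piece of the child in (b). Let $E_R\subseteq R$ be its set of centres. Divide the embedding of $E_R$ by $L_j$, and translate it so that its image lies in $B_n(p_R,2\ell(R))$. Together these maps define a map $\psi$ on $\bigcup_{R\in\calJ}E_R$ which is $L_j^2$-bi-Lipschitz on each $E_R$. Let $x\in E_R$ and $x'\in E_{R'}$ with $R\neq R'$. By \eqref{e:step}, $|\psi(x)-\psi(x')|$ is within a factor $2$ of $|p_R-p_{R'}|$, and $d(x,x')$ is within a factor $2$ of $d(x_R,x_{R'})$. Hence $\psi$ is bi-Lipschitz with constant $L_{j+1}=\max\{L_j^2,4L_*\}$. The union of the pieces has total measure $\gtrsim\theta_j\mu(Q)$, so it is the required piece of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $j$ with $j\eta\geq\sup_Qa(Q)$, and let $\theta=\theta_j$, $L=L_j$. Fix a cube $Q$. For each large $m$, Lemma \ref{l:induct} gives a $(\theta,L)$-piece $\calE_m\subseteq\calD_m$ of $Q$. Translate its embedding so that the image contains $0$. The closure $\overline Q$ of $Q$ in $Z$ is compact, so a subsequence of the graphs of these embeddings converges in Hausdorff distance. The limit is the graph of an $L$-bi-Lipschitz map from a compact set $E\subseteq\overline Q$ into $\R^n$. Every neighbourhood of $E$ contains all the cubes of some $\calE_m$, so $\mu(E\cap X)\geq\theta\mu(Q)$. Also $E\cap X\subseteq B_Q$.

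Every ball $B_X(x,r)$ with $r<\diam X$ contains $B_Q$ for some $Q$ with $\ell(Q)\sim r$. The inverse of the embedding of $E\cap X$, after a translation and a fixed dilation of $\R^n$, is the map required for BPBI.
\end{proof}

\section{UR implies BWGL, affine approximations and CD(normed spaces)}\label{s:converse}

\subsection{Main result}

Recall that UR implies BPBI, by Theorem \ref{t:schul}.

\begin{thm}\label{t:converse}
If $X$ has \emph{BPBI}, then it satisfies a Carleson condition for the $\gamma$-coefficients, and it has a corona decomposition by Euclidean $\R^n$.
\end{thm}

Since $\xi_X\leq\gamma^K_{X,f}$, the first conclusion contains the BWGL. So Theorem \ref{t:converse} and Corollary \ref{c:main} prove Theorem \ref{t:A}.

\subsection{Atlases}

The following notion is a common consequence of big pieces and of corona decompositions. Let $\scrY$ be a family of Ahlfors $n$-regular spaces with a common constant.

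\begin{defn}
Let $\Top\subseteq\calD$ be a Carleson family such that every cube $R$ is contained in a member of $\Top$, and let $\tp(R)$ be the smallest such member. An \textit{$L$-atlas modelled on $\scrY$} consists of such a family and, for each $Q\in\Top$, an $L$-bi-Lipschitz map $\psi_Q$ from a set $E_Q\subseteq X$ into a space $Y_Q\in\scrY$. We require that $\diam Y_Q\gtrsim\ell(Q)$, uniformly in $Q$, and that every cube $R$ contain a point $e_R$ of $E_{\tp(R)}$.
\end{defn}

\begin{lem}\label{l:atlas}
Suppose that every ball $B_X(x,r)$ with $r<\diam X$ contains a set of measure at least $\theta r^n$ which has an $L$-bi-Lipschitz embedding in a member of $\scrY$. Then $X$ has an $L$-atlas modelled on $\scrY$.
\end{lem}

\begin{proof}
In each cube $Q$ choose such a set $E_Q$ with $\mu(E_Q)\gtrsim\mu(Q)$, and let $\psi_Q\colon E_Q\to Y_Q$ be its embedding. By upper regularity, $\diam Y_Q\gtrsim\diam E_Q\gtrsim\ell(Q)$. Fix $x_0\in X$ and let $\calA=\{Q:\dist(x_0,Q)\leq\ell(Q)\}$. This family has boundedly many members in each generation, so it is Carleson. It contains the ancestors of its members, and every cube is contained in one of its members.

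Define $\Top$ from large cubes to small. It contains $\calA$, and it contains a cube $R\notin\calA$ with parent $R'$ exactly when $R$ misses $E_{\tp(R')}$. Then every cube $R$ meets $E_{\tp(R)}$. For $Q\in\Top\setminus\calA$, remove from $Q$ all its proper descendants in $\Top$. The sets which remain are Borel and pairwise disjoint, and the one belonging to $Q$ contains $E_Q$. So $\Top\setminus\calA$ is Carleson as well.
\end{proof}

Suppose we are given an atlas, numbers $A\geq1>\delta>0$, and Carleson sets $\scrA_Q\subseteq Y_Q\times(0,\infty)$, $Q\in\Top$, of uniformly bounded norm. Let $R$ be a cube, $\ell=\ell(R)$ and $Q=\tp(R)$. We call $R$ \textit{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item \eqref{e:dense} holds for $E_Q$, $\psi_Q$, $Y_Q$ and $e_R$;
\item some $(y,s)\in B_{Y_Q}(\psi_Q(e_R),\ell)\times[A\ell,2A\ell]$ with $s<\diam Y_Q$ is not in $\scrA_Q$.
\end{enumerate}

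\begin{lem}\label{l:regular}
The cubes which are not regular form a Carleson family.
\end{lem}

\begin{proof}
If $R\subseteq Q_0$, then $\tp(R)$ is either $\tp(Q_0)$ or a member of $\Top$ contained in $Q_0$. As $\Top$ is Carleson, it is enough to bound, uniformly in $Q$, the Carleson norm of the irregular cubes with $\tp(R)=Q$. Fix $Q$ and drop it from the notation. Discard the boundedly many generations in which $2A\ell(R)\geq\min\{\diam X,\diam Y\}$. The set
\[ \scrA'=\{(y,s):\delta s/(4A)\leq\dist(y,\psi(E))\leq2s\} \]
is Carleson, since for each $y$ the corresponding $s$ have $ds/s$-measure at most $\log(8A/\delta)$.

Suppose that $R$ fails (R2) or the second half of \eqref{e:dense}. Then there is $y\in B_Y(\psi(e_R),A\ell)$ such that
\[ B_Y(y,\delta\ell/2)\times[A\ell,2A\ell]\subseteq\scrA\cup\scrA'. \]
This box has measure $\sim\mu(R)$. If two such boxes meet, then their cubes have the same generation and, since $\psi$ is bi-Lipschitz, lie at distance $O(\ell)$ from each other. So the boxes have bounded overlap. The boxes of the cubes $R\subseteq Q_0$ all lie in one set $B_Y(y_0,r)\times(0,r)$ with $r\lesssim\ell(Q_0)$. Hence these cubes have total measure $\lesssim\mu(Q_0)$. The same argument, with $X$ and the inclusion in place of $Y$ and $\psi$, handles the first half of \eqref{e:dense}.
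\end{proof}

For the rest of this section $X$ has BPBI. Lemma \ref{l:atlas} gives an $L$-atlas modelled on $\{\R^n\}$, which we fix.

\subsection{A Carleson condition for $\gamma$}

Let $f\colon X\to(\R^n,\|\cdot\|_0)$ be $1$-Lipschitz. We may assume that $\|\cdot\|_0$ satisfies \eqref{e:john}. For $Q\in\Top$, extend $\psi_Q^{-1}$ to an $L$-Lipschitz map $g\colon\R^n\to Z$, and extend $f\circ\psi_Q^{-1}$ to a $\sqrt nL$-Lipschitz map $u\colon\R^n\to\R^n$. Let $\delta$ be small, let $\scrA_Q$ be given by Theorem \ref{t:diff}, and put $A=10L$ and $K=4nL^2$. We claim that, for every regular cube $R$,
\begin{equation}\label{e:gamma}
\gamma^K_{X,f}(x,r)=O(\delta)\qquad\text{for }x\in R,\ \varrho\ell(R)<r\leq\ell(R).
\end{equation}
Here and in the proof of the claim the implicit constants depend only on $n$ and $L$. The norm in Lemma \ref{l:regular} does not depend on $f$ or $\|\cdot\|_0$, so \eqref{e:gamma} gives the first part of Theorem \ref{t:converse}.

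Write $\ell=\ell(R)$ and $e=e_R$, and let $E,\psi,g,u$ belong to $\tp(R)$. By (R2) there are a seminorm $\|\cdot\|$ and an affine map $T$ such that, for $p,q\in B:=B_n(\psi(e),9L\ell)$,
\begin{equation}\label{e:approx}
\|p-q\|=d(g(p),g(q))+O(\delta\ell),\qquad T(p)=u(p)+O(\delta\ell).
\end{equation}
By (R1), $d(g(p),g(q))\geq|p-q|/L-O(\delta\ell)$ on $B$. Take $p=\psi(e)$ and $|q-p|=\ell$, and use homogeneity. For small $\delta$ we obtain
\[ |v|/(2L)\leq\|v\|\leq2L|v|,\qquad|T(v)-T(0)|\leq2\sqrt nL|v|\qquad(v\in\R^n). \]
So $\|\cdot\|$ is a norm, and $T$ is $K$-Lipschitz from $\|\cdot\|$ to $\|\cdot\|_0$.

For $z\in B_X(x,r)\subseteq B_X(e,3\ell)$ choose $z'\in E$ within $\delta\ell$ of $z$, taking $z'=z$ if $z\in E$. Then $|\psi(z')-\psi(e)|\leq4L\ell$. Put $\vp_0(z)=\psi(z')-\psi(x')$. By \eqref{e:approx},
\[ \|\vp_0(z)-\vp_0(w)\|=d(z,w)+O(\delta\ell),\qquad f(z)=T\big(\vp_0(z)+\psi(x')\big)+O(\delta\ell). \]
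If $\|v\|\leq r-C\delta\ell$, then $\psi(x')+v\in B_n(\psi(e),6L\ell)$, so by (R1) this point is within $\delta\ell$ of $\psi(z)$ for some $z\in E$. By \eqref{e:approx}, $d(z,x)\leq\|v\|+O(\delta\ell)\leq r$, provided $C=C(n,L)$ is large. Hence $\vp_0(z)=v+O(\delta\ell)$, and the image of $\vp_0$ is $O(\delta\ell)$-dense in $B_{\|\cdot\|}(0,r)$. Finally, $\vp_0(x)=0$ and $r\sim\ell$, so for a suitable $C'=C'(n,L)$ the map $\vp=(1-C'\delta)\vp_0$ takes values in that ball. It satisfies $\xi(\vp)+\Omega^K_f(\vp)=O(\delta)$, which proves \eqref{e:gamma}.

\subsection{The corona decomposition}

Given $0<\sigma<1$, put $\kappa=\sqrt nL^2$ and define regular cubes using $A=4$, $\delta=\sigma/(8\kappa)$ and $\scrA_Q=\emptyset$. Let $\calB$ consist of the members of $\Top$, the irregular cubes, and all their siblings. It is Carleson by Lemma \ref{l:regular}.

For each cube $Q'\notin\calB$ whose parent is in $\calB$, let $S$ consist of the $R\subseteq Q'$ such that no cube $R'$ with $R\subseteq R'\subseteq Q'$ is in $\calB$. These families are stopping-time regions. They partition $\calD\setminus\calB$, because every cube is contained in a member of $\Top$. Their largest cubes are children of members of $\calB$, and so form a Carleson family.

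All cubes $R$ of a region $S$ are regular and have the same $Q=\tp(R)$. Let $\vp_S\colon X\to\R^n$ be a $1$-Lipschitz extension of $\psi_Q/(\sqrt nL)$. It maps $3B_{Q(S)}$ into a ball of radius $3\ell(Q(S))$. Let $R\in S$, and let $x,y\in3B_R$ satisfy $d(x,y)\geq\sigma\ell(R)$. By (R1) both points are within $\delta\ell(R)$ of $E_Q$, so
\[ |\vp_S(x)-\vp_S(y)|\geq\frac{d(x,y)}\kappa-4\delta\ell(R)\geq\frac{d(x,y)}{2\kappa}. \]
This gives a corona decomposition with $\Lambda_1=2\kappa$ and $\Lambda_2=1$, and completes the proof of Theorem \ref{t:converse}.\qed

\section{CD(RF spaces) and iterated big pieces imply UR}\label{s:last}

\subsection{Main result}

\begin{prop}\label{p:atlas}
For each $L\geq1$ there is $\delta=\delta(n,L)\in(0,1)$ such that the following holds. If $X$ has an $L$-atlas modelled on spaces which satisfy the \emph{BWGL}$(\delta)$ with uniformly bounded Carleson norms, then $X$ has \emph{BPBI}.
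\end{prop}

\begin{proof}
Take $\Lambda,A$ from Lemma \ref{l:chart}, then $\ve=\ve(n,\Lambda)$ from Theorem \ref{t:main}, and then $\delta=\delta(n,L,\ve)$ from Lemma \ref{l:chart}. Let $\scrA_Q$ be the set of $(y,s)$ with $s<\diam Y_Q$ and $\xi_{Y_Q}(y,s)>\delta$. By Lemma \ref{l:chart}, every regular cube is $(\Lambda,\ve)$-flat. Now apply Lemma \ref{l:regular} and Theorem \ref{t:main}.
\end{proof}

\begin{cor}\label{c:last}
Each of the conditions \emph{(4)} and \emph{(6)} of Theorem \ref{t:B} implies \emph{BPBI}.
\end{cor}

\begin{proof}
Assume (4), with constants $\Lambda_1,\Lambda_2$. Let $L=\max\{\Lambda_1,\Lambda_2\}$ and $\delta=\delta(n,L)$. Take a corona decomposition by $(\delta,n)$-Reifenberg flat spaces with $\sigma=c_0=2\varrho$. Such spaces are unbounded, and they satisfy the BWGL$(\delta)$ with an empty exceptional set. By Proposition \ref{p:atlas}, it suffices to build an $L$-atlas modelled on these spaces and $\R^n$.

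Let $\Top=\calB\cup\{Q(S):S\in\calF\}$. For $Q\in\calB$ let $E_Q=\{x_Q\}$ and $Y_Q=\R^n$. For $Q=Q(S)$, let $E_Q$ consist of the centres of the minimal cubes of $S$ and the points of $Q$ which lie in no minimal cube of $S$. Let $Y_Q=Y_S$ and $\psi_Q=\vp_S|_{E_Q}$. Every cube of $S$ meets $E_Q$, so it remains to check that $\psi_Q$ is $L$-bi-Lipschitz. Given distinct $x,y\in E_Q$, let $R$ be the smallest cube of $S$ with $x\in R$ and $y\in3B_R$. If $R$ is minimal in $S$, then $x=x_R$ and $y\notin R$, so $d(x,y)\geq c_0\ell(R)$. Otherwise the child $R'$ of $R$ containing $x$ is in $S$ and $y\notin3B_{R'}$, so $d(x,y)\geq2\varrho\ell(R)$. In both cases the estimate for $\vp_S$ applies to $x$ and $y$.

For (6), we show by induction on $j$ that $\BP{j}$ implies BPBI, quantitatively. The case $j=1$ is the definition. If $X$ has $\BP{j+1}$, then Lemma \ref{l:atlas} gives a $1$-atlas modelled on spaces which have $\BP{j}$ with uniform constants. By the inductive hypothesis and Theorem \ref{t:converse}, these spaces satisfy the BWGL with uniform constants. So Proposition \ref{p:atlas} applies.
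\end{proof}

\subsection{Proof of Theorem \ref{t:B}}

Condition (1) is equivalent to BPBI by Theorem \ref{t:schul}. By Theorem \ref{t:converse}, BPBI implies (2) and (5). It also implies (7), since $X$ has big pieces of itself. The implications (2)$\Rightarrow$(3)$\Rightarrow$(8) and (7)$\Rightarrow$(6) are immediate. So is (5)$\Rightarrow$(4), because a norm gives a $(0,n)$-Reifenberg flat metric on $\R^n$ whose regularity constant depends only on $n$, by \eqref{e:john}. Finally, each of (8), (4) and (6) implies BPBI, by Corollaries \ref{c:main} and \ref{c:last}.\qed

\begin{thebibliography}{BHHLN22}

\bibitem[AS14]{AS14} J.~Azzam and R.~Schul, \textit{A quantitative metric differentiation theorem}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1351--1357.

\bibitem[Bat22]{Bat22} D.~Bate, \textit{Characterising rectifiable metric spaces using tangent spaces}, Invent. Math. \textbf{230} (2022), 995--1070.

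\bibitem[BHHLN22]{BHHLN22} S.~Bortz, J.~Hoffman, S.~Hofmann, J.~L.~Luna Garc\'ia and K.~Nystr\"om, \textit{Coronizations and big pieces in metric spaces}, Ann. Inst. Fourier \textbf{72} (2022); arXiv:2008.11544.

\bibitem[BHS23]{BHS23} D.~Bate, M.~Hyde and R.~Schul, \textit{Uniformly rectifiable metric spaces: Lipschitz images, Bi-Lateral Weak Geometric Lemma and Corona Decompositions}, arXiv:2306.12933.

\bibitem[BHS26]{BHS26} D.~Bate, M.~Hyde and R.~Schul, \textit{Uniformly rectifiable metric spaces: Weak constant density planes are UR}, arXiv:2612.24157.

\bibitem[BMW23]{BMW23} G.~Basso, D.~Marti and S.~Wenger, \textit{Geometric and analytic structures on metric spaces homeomorphic to a manifold}, arXiv:2303.13490.

\bibitem[CC97]{CC97} J.~Cheeger and T.~H.~Colding, \textit{On the structure of spaces with Ricci curvature bounded below.~I}, J. Differential Geom. \textbf{46} (1997), 406--480.

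\bibitem[Chr90]{Chr90} M.~Christ, \textit{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem[Dav88]{Dav88} G.~David, \textit{Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface}, Rev. Mat. Iberoam. \textbf{4} (1988), 73--114.

\bibitem[Dav16]{Dav16} G.~C.~David, \textit{Bi-Lipschitz pieces between manifolds}, Rev. Mat. Iberoam. \textbf{32} (2016), 175--218.

\bibitem[Dei85]{Dei85} K.~Deimling, \textit{Nonlinear functional analysis}, Springer, 1985.

\bibitem[Dor85]{Dor85} J.~R.~Dorronsoro, \textit{A characterization of potential spaces}, Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

\bibitem[DS91]{DS91} G.~David and S.~Semmes, \textit{Singular integrals and rectifiable sets in $\R^n$: Au-del\`a des graphes lipschitziens}, Ast\'erisque \textbf{193} (1991).

\bibitem[DS93]{DS93} G.~David and S.~Semmes, \textit{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. \textbf{38}, Amer. Math. Soc., 1993.

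\bibitem[DS00]{DS00} G.~David and S.~Semmes, \textit{Uniform rectifiability and quasiminimizing sets of arbitrary codimension}, Mem. Amer. Math. Soc. \textbf{144} (2000), no.~687.

\bibitem[FV25]{FV25} K.~F\"assler and I.~Y.~Violo, \textit{On various Carleson-type geometric lemmas and uniform rectifiability in metric spaces: Part 1}, Rev. Mat. Iberoam. \textbf{41} (2025), 2003--2054.

\bibitem[HK12]{HK12} T.~Hyt\"onen and A.~Kairema, \textit{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem[Jon88]{Jon88} P.~W.~Jones, \textit{Lipschitz and bi-Lipschitz functions}, Rev. Mat. Iberoam. \textbf{4} (1988), 115--121.

\bibitem[Jon90]{Jon90} P.~W.~Jones, \textit{Rectifiable sets and the traveling salesman problem}, Invent. Math. \textbf{102} (1990), 1--15.

\bibitem[Kir94]{Kir94} B.~Kirchheim, \textit{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

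\bibitem[LM95]{LM95} J.~L.~Lewis and M.~A.~M.~Murray, \textit{The method of layer potentials for the heat equation in time-varying domains}, Mem. Amer. Math. Soc. \textbf{114} (1995), no.~545.

\bibitem[Rig19]{Rig19} S.~Rigot, \textit{Quantitative notions of rectifiability in the Heisenberg groups}, preprint, 2019.

\bibitem[Sch09]{Sch09} R.~Schul, \textit{Bi-Lipschitz decomposition of Lipschitz functions into a metric space}, Rev. Mat. Iberoam. \textbf{25} (2009), 521--531.

\bibitem[Sem96]{Sem96} S.~Semmes, \textit{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) \textbf{2} (1996), 155--295.

\end{thebibliography}

\end{document}
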